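\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Bl}{\mathcal B}
\newcommand{\Co}{\mathcal C}
\def\Spin{{\rm Spin}}
\def\SO{{\rm SO}}
\def\SL{{\rm SL}}
\def\St{{\rm St}}

\title[Saturation for Even Spin Groups]{Saturation for even spin groups: any number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

Let $V_{\lambda_1},\dots,V_{\lambda_s}$ be irreducible representations of a simply connected complex semisimple group, whose highest weights add up to an element of the root lattice. Whether $V_{N\lambda_1}\otimes\cdots\otimes V_{N\lambda_s}$ has a nonzero invariant vector for some $N\geq 1$ is decided by a known system of linear inequalities. The saturation conjecture of Kapovich and Millson [KM1] predicts that one can then take $N=1$ if the group is simply laced. It was first stated for $s=3$; for a survey of the subject, with any number of factors, see [Ku].

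\vskip 10pt

For $\SL_n$, saturation is a theorem of Knutson and Tao [KT], and it holds for every $s$; see also [DW] and [KLM2]. For $\Spin(2r)$ and three factors, it was proved for $r=4$ in [KKM] and for $r=5,6$ in [Ki], and a recent preprint of OpenAI [OAI] proves it for all $r$. For an arbitrary number of factors, the best general result known to us is that of Sam [Sa]: one can take $N=2$ for representations of $\SO(2r)$, and $N=4$ for those of $\Spin(2r)$. The case of three factors does not formally imply the general case. Indeed, when a longer tensor product is cut in two, the hypothesis supplies an intermediate highest weight which is only rational, and the difficulty is to find an integral one.

\vskip 10pt

In this paper, we settle the problem in type $D$ for all $s$. We shall prove:

\vskip 5pt

\begin{enumerate}[(i)]
\item the saturation conjecture for $\Spin(2r)$, with any number of factors and arbitrary highest weights (Theorem \ref{T:tensor});
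\vskip 5pt
\item the corresponding statement for closed polygons with special vertices in the Bruhat--Tits building of type $D_r$ (Theorem \ref{T:polygon}).
\end{enumerate}

\vskip 5pt

\noindent Almost all of the paper is occupied by (ii), whose proof does not use [OAI]. The diagonals of the polygon are the missing integral weights, and (i) follows on applying [OAI] to the resulting triangles. The use of polygons in buildings for saturation problems is due to Kapovich, Leeb and Millson [KLM1, KLM2, KM2]. We do not treat the groups of type $E$.

\vskip 15pt

\section{Tensor invariants and polygons}

We first fix the notation, state the two theorems, and show that the second implies the first.

\vskip 5pt

Let $\Phi$ be a simply laced root system of rank $r$, spanning a Euclidean space $E$, with $(\gamma,\gamma)=2$ for all roots $\gamma$. Roots are identified with coroots. Let $W$ be the Weyl group, $\Lambda$ the weight lattice and $\Z\Phi$ the root lattice. Let $G$ be the adjoint group over $\CC$ with root system $\Phi$, and let $B=TU$ be a Borel subgroup. For a Weyl chamber $C\subset E$, we write $B(C)=TU(C)$ for the Borel subgroup whose roots are positive on $C$.

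\vskip 5pt

Put $K=\CC((t))$, and let $\Bl$ be the Bruhat--Tits building of $G(K)$, with standard apartment $E$. Let $\delta(y,z)$ be the vector-valued distance on $\Bl$. It is $G(K)$-invariant, and for $y,z\in E$ it is the dominant conjugate of $z-y$. The {\em star} $\St(p)$ of a point $p$ is the union of the closed alcoves of $\Bl$ containing $p$; it is a neighborhood of $p$. We use the following standard facts [BT].

\vskip 5pt

\begin{enumerate}[(a)]
\item A nontrivial element $u$ of the root group $U_\gamma(K)$ fixes a half-apartment $\{v\in E:(\gamma,v)\geq k\}$, with $k\in\Z$. Every $k$ occurs, and $k=0$ if $u\in U_\gamma(\CC)$.
\item If $(\gamma,p)>k$, then $u$ lies in the pro-unipotent radical of the parahoric subgroup of $p$, and so fixes $\St(p)$ pointwise.
\item There is $u'\in U_{-\gamma}(K)$, fixing $\{v:(\gamma,v)\leq k\}$, such that $u'^{-1}uu'^{-1}$ acts on $E$ as the reflection in the wall $(\gamma,v)=k$.
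\end{enumerate}

\vskip 5pt

The subset $\Co=G(\CC)\cdot E$ of $\Bl$ is the cone over the spherical building of $G(\CC)$. It is a complete CAT(0) space, and the stabilizer in $G(\CC)$ of $y\in\Co$ is a parabolic subgroup $P(y)$. Given a Borel subgroup $x$ and a point $y\in\Co$, we can write $x=gBg^{-1}$ and $y=gv$, with $g\in G(\CC)$ and $v\in E$. For dominant $\eta\in E$, put
\[ \langle\eta,y\rangle_x=(\eta,v),\qquad y+_x\eta=g(v+\eta). \]
These do not depend on the choice of $g$.

\vskip 5pt

A {\em configuration} is a point $x=(x_1,\dots,x_s)$ of $X=(G/B)^s$, regarded as a tuple of Borel subgroups. For a tuple $\lambda=(\lambda_1,\dots,\lambda_s)$ of dominant vectors, set
\[ \mu_x(y)=\sum_{n=1}^s\langle\lambda_n,y\rangle_{x_n}. \]
We say that $x$ is {\em $\lambda$-semistable} if $\mu_x\leq 0$ on $\Co$, and {\em $\lambda$-stable} if $\mu_x(y)<0$ for all $y\neq 0$. For rational $\lambda$, these are the Hilbert--Mumford conditions for the line bundle defined by $\lambda$.

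\vskip 5pt

\begin{thm}\label{T:tensor}
Let $r\geq 2$ and $s\geq 1$. Let $\lambda_1,\dots,\lambda_s$ be dominant weights of $\Spin(2r)$ whose sum lies in the root lattice. If
\[ (V_{N\lambda_1}\otimes\cdots\otimes V_{N\lambda_s})^{\Spin(2r)}\neq 0 \]
for some $N\geq 1$, then the same holds for $N=1$.
\end{thm}

\vskip 5pt

\begin{thm}\label{T:polygon}
Assume that every component of $\Phi$ has type $A$ or $D$. Let $\lambda_1,\dots,\lambda_s\in\Lambda$ be dominant, with sum in $\Z\Phi$, and suppose that there is a $\lambda$-semistable configuration. Then there are points $z_0,z_1,\dots,z_s=z_0$ in the orbit $G(K)\cdot 0$ such that
\[ \delta(z_{n-1},z_n)=\lambda_n\qquad(1\leq n\leq s). \]
\end{thm}

\vskip 5pt

We call such a sequence an {\em integral polygon} with sides $\lambda$. To pass from polygons to invariants, we need the following two results on triples, for $\Phi$ of type $D_r$.

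\vskip 5pt

\begin{thm}\label{T:triples}
(i) {\rm ([KLM2], [KM2])} If there is an integral triangle with sides $\kappa_1,\kappa_2,\kappa_3$, then $\kappa_1+\kappa_2+\kappa_3\in\Z\Phi$, and $V_{N\kappa_1}\otimes V_{N\kappa_2}\otimes V_{N\kappa_3}$ has a nonzero invariant for some $N\geq 1$.

\vskip 5pt

\noindent (ii) {\rm ([OAI])} Theorem \ref{T:tensor} holds for $s=3$.
\end{thm}

\vskip 5pt

\begin{proof}[Proof of Theorem \ref{T:tensor}, assuming Theorem \ref{T:polygon}]
The space $\bigotimes_n V_{N\lambda_n}$ is spanned by tensor products of highest weight vectors for varying Borel subgroups $x_n$. A nonzero invariant linear form is therefore nonzero on one of them. The corresponding configuration is $\lambda$-semistable, so there is an integral polygon $(z_n)$ with sides $\lambda$.

Put $\kappa_n=\delta(z_0,z_n)\in\Lambda$. Applying both parts of Theorem \ref{T:triples} to the triangle $z_0,z_{n-1},z_n$, we get
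\[ V_{\kappa_n}\subset V_{\kappa_{n-1}}\otimes V_{\lambda_n}. \]
Since $\kappa_0=\kappa_s=0$, the trivial representation occurs in $\bigotimes_n V_{\lambda_n}$.
\end{proof}

\vskip 5pt

Theorem \ref{T:polygon} will be proved in the next five sections, by induction on the number of roots. Its hypothesis and its conclusion can both be checked on each component, so we may assume that $\Phi$ is irreducible.

\vskip 15pt

\section{Stable configurations}

In this section, we use the induction hypothesis to reduce to the case where every semistable configuration is stable. We then recall how a stable configuration gives a polygon, whose vertices need not be integral.

\vskip 5pt

\begin{lemma}\label{L:descent}
Let $H\supset T$ be a proper connected reductive subgroup of $G$, with root system $\Psi$. Let $x_n=h_nB(C_n)h_n^{-1}$ with $h_n\in H(\CC)$, and let $\nu_n$ be the conjugate of $\lambda_n$ in the closure of $C_n$. Suppose that $\mu_x\leq 0$ on $H(\CC)\cdot E$, and that $\sum\nu_n\in\Z\Psi$. Then there is an integral polygon with sides $\lambda$.
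\end{lemma}

\begin{proof}
The subset $H(K)\cdot E$ of $\Bl$ is the product of the Euclidean space $\Psi^\perp$ and the buildings of the components of $\Psi$. These components have type $A$ or $D$. For each of them, the projections of the $\nu_n$, made dominant, satisfy the hypotheses of Theorem \ref{T:polygon}. By induction we get a closed polygon in each factor, which we may take to start at $0$. The projections of the $\nu_n$ to $\Psi^\perp$ add up to zero. The product is a closed polygon starting at $0$, whose $n$-th side is an $H(K)$-translate of a segment of $E$ with displacement $\nu_n\in\Lambda$. Its vertices therefore lie in $H(K)\cdot 0$.
\end{proof}

\vskip 5pt

\begin{lemma}
If some configuration $x$ is $\lambda$-semistable but not $\lambda$-stable, then there is an integral polygon with sides $\lambda$.
\end{lemma}

\begin{proof}
After conjugating, we have $\mu_x(y)=0$ for some nonzero $y\in E$. Let $L\supset T$ be the Levi subgroup of $P(y)$, with root system $\Psi$. By the Bruhat decomposition, each $x_n$ is conjugate, under the unipotent radical of $P(y)$, to some $x'_n=h_nB(C_n)h_n^{-1}$ with $h_n\in L(\CC)$. That radical fixes a neighborhood of $y$. Hence, for $y'\in L(\CC)\cdot E$ and small $\epsilon>0$,
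\[ 0\geq\mu_x(y+\epsilon y')=\mu_{x'}(y+\epsilon y')=\epsilon\,\mu_{x'}(y'). \]
Taking $\pm y'\in\Psi^\perp$, we see that $\sum\nu_n$ lies in $\R\Psi\cap\Z\Phi=\Z\Psi$. So Lemma \ref{L:descent} applies.
\end{proof}

\vskip 5pt

{\em From now on, we assume that every $\lambda$-semistable configuration is $\lambda$-stable}, and we write $X^{\rm st}$ for the nonempty set of these configurations.

\vskip 5pt

On each closed Weyl chamber of $\Co$, the function $\mu_x$ is one of the finitely many linear forms $\sum w_n\lambda_n$, where the $w_n\in W$ do not depend on $\lambda$. This has two consequences. First, a stable $x$ satisfies $\mu_x(y)\leq-c|y|$ for some $c>0$. Second, if $\eta$ is a dominant tuple close to $\lambda$, then $X^{\rm st}$ is both the $\eta$-semistable and the $\eta$-stable locus. Taking $\eta$ regular and rational, we see that $X^{\rm st}$ is open, that $G$ acts on it with finite stabilizers, and that it has a projective geometric quotient. In particular $s\geq 3$.

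\vskip 5pt

The next lemma is from [KLM1, \S 4]. We include the argument, in order to keep track of the stabilizer.

\vskip 5pt

\begin{lemma}\label{L:fixed}
Let $x$ be $\eta$-stable, with stabilizer $S$. There are points $y_0,\dots,y_s=y_0$ of $\Co$, fixed by $S$, such that $y_n=y_{n-1}+_{x_n}\eta_n$.
\end{lemma}

\begin{proof}
The maps $y\mapsto y+_{x_n}\eta_n$ are $1$-Lipschitz and commute with $S$. Let $F$ be their composite. We have
\[ |y+_{x_n}\eta_n|^2=|y|^2+2\langle\eta_n,y\rangle_{x_n}+|\eta_n|^2, \]
and the functions $\langle\eta_n,\cdot\rangle_{x_n}$ are Lipschitz. Hence $|F(y)|^2\leq|y|^2-2c|y|+c'$ for constants $c,c'>0$, and the orbits of $F$ are bounded. A $1$-Lipschitz self-map of a complete CAT(0) space with a bounded orbit has a fixed point. Apply this to the closed convex set $\Co^S$.
\end{proof}

\vskip 15pt

\section{Configurations of minimal length}

We now choose a stable configuration which is as degenerate as possible, and describe it in terms of the Weyl group. The indices of $x_n$ and $\lambda_n$ are taken modulo $s$.

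\vskip 5pt

Let $v_n\in W$ be the relative position of $x_n$ and $x_{n+1}$, and let $\ell(x_n,x_{n+1})$ be its length. Put
\[ \ell(x)=\sum_{n=1}^s\ell(x_n,x_{n+1}),\qquad w=v_1v_2\cdots v_s. \]
Let $Z(x)\subset X$ be the locally closed set of configurations with the same $v_n$ as $x$. We call $x\in X^{\rm st}$ {\em minimal} if $\ell(x)$ is as small as possible on $X^{\rm st}$.

\vskip 5pt

\begin{lemma}\label{L:smooth}
At every point with finite stabilizer, $Z(x)$ is smooth of dimension $\ell(x)$. On the set of these points there is a $G$-invariant volume form without zeros.
\end{lemma}

\begin{proof}
Let $\mathfrak u_n$ be the nilradical of the Lie algebra of $x_n$; it is the cotangent space of $G/B$ at $x_n$. The conormal space to the $G$-orbit of $(x_n,x_{n+1})$ consists of the pairs $(a_n,-a_n)$ with $a_n\in\mathfrak u_n\cap\mathfrak u_{n+1}$. In a linear relation between these $s$ conormal spaces, all the $a_n$ are equal. Their common value lies in the Lie algebra of the stabilizer, so it is zero. Thus the $s$ conditions defining $Z(x)$ are transverse, which gives the first assertion.

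By adjunction, the canonical bundle is
\[ \bigotimes_n\det\bigl(\mathfrak u_n/(\mathfrak u_n\cap\mathfrak u_{n+1})\bigr). \]
Let $\mathcal L_n$ be the square root of the canonical bundle of the $n$-th factor $G/B$. Comparing characters of $x_n\cap x_{n+1}$, we see that the $n$-th term is isomorphic to $\mathcal L_n\otimes\mathcal L_{n+1}^{-1}$, equivariantly for the simply connected cover of $G$. So the product is equivariantly trivial.
\end{proof}

\vskip 5pt

We shall also use the decomposition of Deodhar and Curtis [De], [Cu]; for its torus weights, compare [Me]. Concatenate reduced words for the $v_n$ into a word $s_{i_1}\cdots s_{i_M}$, where $M=\ell(x)$. Then $Z(x)=G\times_BY$, where $Y$ is the variety of galleries $B=b_0,b_1,\dots,b_M=B$ in which $b_{k-1}$ and $b_k$ have relative position $s_{i_k}$. It is closed in an affine space.

At each step, the position of $b_k$ relative to $B$ goes up, goes down, or stays the same. Once $b_{k-1}$ is chosen, the choices for $b_k$ form $\CC$, a point, or $\CC^\times$ respectively. Prescribing all the positions therefore divides $Y$ into $B$-stable pieces
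\begin{equation}\label{E:pieces}
\CC^{\,b}\times(\CC^\times)^a,\qquad a+2b=M.
\end{equation}
By a computation in $\SL_2$, the coordinate in $\CC^\times$ attached to a stationary step $k$ is $U$-invariant, and $T$ acts on it by the root $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Call these roots $\beta_1,\dots,\beta_a$. Deleting the stationary letters leaves a word for the identity, so that
\begin{equation}\label{E:reflections}
w=s_{\beta_a}\cdots s_{\beta_1}.
\end{equation}

\vskip 5pt

\begin{prop}\label{P:minimal}
Let $x$ be minimal, with $x_1=B$, and let $S$ be its stabilizer.

\vskip 5pt

\noindent (i) We have $\ell(x)=\dim G$.

\vskip 5pt

\noindent (ii) There is a root subsystem $\Psi=\Phi\cap\Z\Psi$ of rank $r$, whose Weyl group contains $w$, such that the projection $B\to T$ identifies $S$ with $\bigcap_{\gamma\in\Psi}\ker\gamma$.

\vskip 5pt

\noindent (iii) The element $w$ fixes no nonzero vector of $E$. If $\Lambda_\Psi$ is the weight lattice of $\Psi$, then $(w-1)\Lambda_\Psi=\Z\Psi$.
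\end{prop}

\begin{proof}
(i) By minimality, $Z(x)\cap X^{\rm st}$ is closed in $X^{\rm st}$. Let $R$ be the quotient by $G$ of its component through $x$. This is a projective variety of dimension $\ell(x)-\dim G$, and it is unirational by (\ref{E:pieces}). Locally, $R$ is the quotient of a smooth slice by a finite group, and Lemma \ref{L:smooth} provides invariant volume forms on these slices. They define a nonzero form of top degree on the smooth locus of $R$. Holomorphic forms on the smooth locus of a variety with quotient singularities extend to a resolution [Fr]. A smooth projective unirational variety of positive dimension has no nonzero form of top degree, so $R$ is a point.

\vskip 5pt

\noindent (ii) By (i), the orbit $Bx$ is open in $Y$, of dimension $\dim B$. The piece (\ref{E:pieces}) containing it therefore has $a+b=\dim B$ and $a+2b=\dim G$. So $a=r$ and $b=\dim U$. Since $T$ has an open orbit on $(\CC^\times)^r$, the roots $\beta_1,\dots,\beta_r$ are linearly independent.

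The orbit $Ux$ is closed, since $U$ is unipotent and $Y$ is affine. It is free, since $S$ is finite. Hence it is a whole fiber $\CC^{\,b}$ of the projection to $(\CC^\times)^r$. It follows that $S$ projects isomorphically onto $\bigcap_j\ker\beta_j$. We take $\Psi=\Phi\cap\sum_j\Z\beta_j$, and use (\ref{E:reflections}).

\vskip 5pt

\noindent (iii) For a product $w$ of reflections in a basis of roots of square length $2$, the determinant of $1-w$ is the Gram determinant of that basis. Here it equals $[\Lambda_\Psi:\Z\Psi]$. Since $(w-1)\Lambda_\Psi\subset\Z\Psi$, the two lattices are equal.
\end{proof}

\vskip 5pt

It is convenient to unfold $x$ into the standard apartment. Define Weyl chambers $C_n$, for $n\in\Z$, by taking $C_1$ dominant and requiring $C_n$ and $C_{n+1}$ to have relative position $v_n$. Let $\nu_n$ be the conjugate of $\lambda_n$ in the closure of $C_n$. Then
\[ C_{n+s}=wC_n,\qquad\nu_{n+s}=w\nu_n. \]

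When $\lambda_n$ is singular, $\mu_x$ depends on $x_n$ only through the parabolic subgroup $P_n\supset x_n$ of type $\lambda_n$. We use this freedom to normalize $x$. The method of repeated projections goes back to B\'edard and Lusztig [Lu].

\vskip 5pt

\begin{lemma}\label{L:normal}
There is a minimal configuration with the following property. For every root $\gamma$ and every $n$, the sequence
\[ (\gamma,\nu_n),\ (\gamma,\nu_{n-1}),\ (\gamma,\nu_{n-2}),\ \dots \]
has a nonzero term, and its first nonzero term has the sign of $\gamma$ on $C_n$.
\end{lemma}

\begin{proof}
Start with any minimal $x$. Let $x'_n$ be the Borel subgroup of $P_n$ nearest to $x_{n-1}$, so that
\[ \ell(x_{n-1},x_n)=\ell(x_{n-1},x'_n)+\ell(x'_n,x_n). \]
Replacing $x_n$ by $x'_n$ preserves stability. By minimality, we must have
\[ \ell(x'_n,x_{n+1})=\ell(x'_n,x_n)+\ell(x_n,x_{n+1}). \]
So the new configuration is minimal, and relative positions multiply in both equalities. Up to the action of $W$, its unfolding has the same $w$ and the same $\nu_k$. The only change is that $C_n$, along with its translates $C_{n+js}$, is modified so that the roots orthogonal to $\nu_n$ take on $C_n$ the signs which they have on $C_{n-1}$.

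Do this for $n=1,2,3,\dots$ in turn. The sequence $(\nu_n)$ is periodic, so after finitely many steps the required property holds for all roots outside
\[ \Phi_0=\{\gamma\in\Phi:(\gamma,\nu_n)=0\text{ for all }n\}. \]

It remains to show that $\Phi_0$ is empty. For small $\epsilon>0$, the vector $\sum_{k\geq0}\epsilon^k\nu_{n-k}$ lies in a face of $C_n$ on which exactly the roots of $\Phi_0$ vanish. Let $Q_n$, with $x_n\subset Q_n\subset P_n$, be the corresponding parabolic subgroup. Then $Q_n$ and $Q_{n+1}$ have a common Levi subgroup, which identifies their reductive quotients. Going once around, we get an automorphism of the reductive quotient of $Q_1$. It preserves some Borel subgroup [St, 7.2].

This choice gives Borel subgroups $x''_n\subset Q_n$ such that $x''_n$ and $x''_{n+1}$ meet the common Levi subgroup in the same group. So $x''$ is stable, and $\ell(x''_n,x''_{n+1})$ counts only those walls between $C_n$ and $C_{n+1}$ which do not come from $\Phi_0$. By minimality, no root of $\Phi_0$ changes sign along the sequence $(C_n)$. Then $w$ fixes the sum of the roots of $\Phi_0$ which are positive on $C_1$. By Proposition \ref{P:minimal}(iii), $\Phi_0$ is empty.
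\end{proof}

\vskip 15pt

\section{The polygon of a minimal configuration}

Fix $x$ as in Lemma \ref{L:normal}, with stabilizer $S$. The purpose of this section is to construct a closed polygon with sides $\lambda$, in which the apartments of consecutive sides agree in a neighborhood of their common vertex.

\vskip 5pt

We first treat generic side lengths. Call a dominant tuple $\eta$ {\em generic} if every $\eta_n$ is regular and no vector $\sum w_n\eta_n$, with $w_n\in W$, lies in a proper subspace of $E$ spanned by roots. This is an open dense condition.

\vskip 5pt

We need the following property of the retraction of $\Bl$ onto an apartment, centered at an alcove $\mathfrak a$ [KM2, \S 4]. The image of a geodesic is a piecewise linear path. At each break point, the new velocity is obtained from the old one by a sequence of reflections in walls through that point. Each of these reflections turns a vector pointing toward the side of the wall containing $\mathfrak a$ into one pointing away from it.

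\vskip 5pt

\begin{lemma}\label{L:count}
Let $\eta$ be generic, and let $y_0,\dots,y_s=y_0$ be points of $\Co$ with $y_n=y_{n-1}+_{x_n}\eta_n$. Then $x_n\cap x_{n+1}\cap P(y_n)$ contains a maximal torus of $G$, for every $n$.
\end{lemma}

\begin{proof}
Choose a maximal torus in $x_n\cap P(y_n)$, and a cocharacter of it which defines $P(y_n)$. Let $x'$ be the limit of $x_{n+1}$ under this cocharacter, and put $\ell_n=\ell(x_n,x')$. The Schubert cell of $x_{n+1}$ relative to $x_n$ is a product of root groups. The limit stays in this cell only if all the nonzero coordinates of $x_{n+1}$ belong to roots of $P(y_n)$. In that case, a conjugate of our torus by an element of $x_n\cap P(y_n)$ lies in all three groups. Otherwise $\ell_n<\ell(x_n,x_{n+1})$. By Proposition \ref{P:minimal}(i), it is therefore enough to prove that
\begin{equation}\label{E:count}
\sum_{n=1}^s\ell_n\geq|\Phi|+r.
\end{equation}
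Note that $x'$ is conjugate to $x_{n+1}$ under the unipotent radical of $P(y_n)$, which fixes a neighborhood of $y_n$. So the germs at $y_n$ of the sectors pointing to $x_n$ and to $x_{n+1}$ are joined by a gallery of sector germs of length at most $\ell_n$.

\vskip 5pt

Since $\eta_1$ is regular, the first side of the polygon passes through the interior of an alcove $\mathfrak a$. Retract the polygon from $\mathfrak a$, to get a closed path $\pi$ in an apartment, which we identify with $E$. Let $k$ be the total number of reflections occurring at break points in the interiors of the sides. Since $\pi$ is closed, some vector $\sum w_n\eta_n$ lies in the span of the corresponding roots. By genericity, $k\geq r$.

Choose a point $z$ in the interior of $\mathfrak a$, such that $\pi-z$ is regular at all break points and vertices. We take $z$ so close to the first side that, for every root $\gamma$, the function $(\gamma,\pi-z)$ changes sign on that side. As $\pi$ is closed, it then changes sign at least twice. Let $d(\tau)$ be the number of positive roots which have opposite signs on $\pi(\tau)-z$ and on the velocity $\pi'(\tau)$. This number changes in three ways.

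\vskip 5pt

\begin{enumerate}[(i)]
\item Along a straight piece, $d$ drops by one for each positive root $\gamma$ such that $(\gamma,\pi-z)$ changes sign. The total drop of this kind is at least $|\Phi|$.
\vskip 5pt
\item At a break point inside a side, each reflection is taken in a root which has opposite signs on $\pi-z$ and on the current velocity. So it lowers $d$. The total drop of this kind is at least $k$.
\vskip 5pt
\item At the vertex $y_n$, the number $d$ rises by at most $\ell_n$. To see this, prolong the $n$-th side slightly in the direction given by $x_n$. By (ii), this does not raise $d$. The chamber of the resulting velocity and the chamber of the velocity of the next side are the images of the two sector germs above. So they are separated by at most $\ell_n$ walls.
\end{enumerate}

\vskip 5pt

\noindent The total change in $d$ is zero, and (\ref{E:count}) follows.
\end{proof}

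\vskip 5pt

Since $w-1$ is invertible, there is a unique sequence of points $p_n\in E$, for $n\in\Z$, such that
\begin{equation}\label{E:p}
p_n=p_{n-1}+\nu_n,\qquad p_{n+s}=wp_n.
\end{equation}
Let $H\supset T$ be the connected subgroup of $G$ with root system $\Psi$.

\vskip 5pt

\begin{prop}\label{P:flat}
After conjugating $x$, there are elements $m_1,\dots,m_s$ of $H(\CC)$ with the following properties, where $g_n=m_1\cdots m_n$ and $g_0=1$.

\vskip 5pt

\begin{enumerate}[(i)]
\item $x_n=g_{n-1}B(C_n)g_{n-1}^{-1}$.
\item $g_s=\dot w^{-1}$, where $\dot w$ normalizes $T$ and represents $w$.
\item $m_n$ is a product of elements of root groups $U_\gamma(\CC)$ with $\gamma\in\Psi$ and $(\gamma,p_n)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The point is the strict inequality in (iii). We obtain it from a particular perturbation of $\lambda$. For small $\epsilon>0$, put
\[ \nu'_n=\sum_{k\geq0}\epsilon^k\nu_{n-k},\qquad p'_n=\sum_{k\geq0}\epsilon^kp_{n-k}. \]
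By Lemma \ref{L:normal}, $\nu'_n$ lies in the open chamber $C_n$. Also, $(p'_n)$ is the solution of (\ref{E:p}) for $(\nu'_n)$. We claim that for a root $\gamma$ which is positive on $C_n$,
\begin{equation}\label{E:strict}
(\gamma,p_n)\leq0\quad\Longrightarrow\quad(\gamma,p'_n)<0.
\end{equation}
This is clear if $(\gamma,p_n)<0$. If $(\gamma,p_n)=0$, let $k\geq 0$ be least with $(\gamma,\nu_{n-k})\neq0$. This number is positive by Lemma \ref{L:normal}. So $(\gamma,p_{n-j})=0$ for $0\leq j\leq k$, while $(\gamma,p_{n-k-1})<0$. This proves the claim.

Now move $\nu'_1,\dots,\nu'_s$ slightly, and $(p'_n)$ with them, so that their dominant conjugates form a generic tuple $\eta$. We can do this so that (\ref{E:strict}) still holds and $x$ is $\eta$-stable.

\vskip 5pt

Let $(y_n)$ be the $S$-fixed polygon of Lemma \ref{L:fixed}. By Lemma \ref{L:count}, the group $x_n\cap x_{n+1}\cap P(y_n)$ contains a maximal torus of $G$; hence it is connected and solvable. It contains the finite group $S$, so it has a maximal torus $T_n\supset S$. We take $T_s=T_0$, and conjugate so that $T_0=T$ and $x_1=B$. By Proposition \ref{P:minimal}(ii), the identity component of the centralizer of $S$ is then $H$.

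The tori $T_{n-1}$ and $T_n$ both lie in $x_n\cap H$, so they are conjugate under its unipotent radical. Inductively, we obtain elements $m_n\in U(C_n)\cap H$ such that $T_n=g_nTg_n^{-1}$ and (i) holds, for $x_{s+1}$ as well. Since $T_s=T$ and $x_{s+1}=B$, we also get (ii).

We have $y_n=g_np''_n$ for some $p''_n\in E$, and also $y_n=g_{n-1}(p''_{n-1}+\nu'_n)$. An element of $U(C_n)$ which carries a point of $E$ into $E$ must fix that point. So $p''_n=p''_{n-1}+\nu'_n$, and $m_n$ fixes $p''_n$. From $y_s=y_0$ we get $p''_s=wp''_0$, and hence $p''_n=p'_n$. Thus $m_n$ involves only roots $\gamma\in\Psi$ which are positive on $C_n$ and satisfy $(\gamma,p'_n)\geq0$. By (\ref{E:strict}), these roots satisfy $(\gamma,p_n)>0$.
\end{proof}

\vskip 5pt

Since $m_n$ fixes $p_n$, the points $g_np_n$ form a closed polygon with sides $\lambda$. It is integral if $p_0\in\Lambda$. When this fails, we shall have to move its vertices, and the next section provides the inequality which makes this possible.

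\vskip 15pt

\section{Filtered orthogonal spaces}

In this section, $\Phi$ has type $D_r$ and $V$ is the quadratic space of dimension $2r$. A Borel subgroup $x_n$, together with the weight $\lambda_n$, defines a self-dual decreasing filtration $F_n^\bullet$ of $V$. Its jumps are the coordinates of $\lambda_n$ and their negatives.

\vskip 5pt

For a subspace $A\subset V$, let $f_n^A(c)$ be the dimension of the graded piece of index $c$ of the filtration induced by $F_n^\bullet$. Put
\[ \deg A=\sum_n\sum_c c\,f^A_n(c), \]
\[ q(A,A')=\sum_n\sum_c f^A_n(c)f^{A'}_n(c)-(s-2)\dim A\dim A'. \]
If $x$ is stable, then every nonzero isotropic subspace has negative degree, and the stabilizer in $\SO(V)$ of the $s$ filtrations is finite.

\vskip 5pt

\begin{prop}\label{P:inequality}
Let $x$ be stable. Suppose that $V=V'\oplus V''$ is an orthogonal decomposition, compatible with all the filtrations, in which both summands have dimension at least $2$. Then $q(V',V'')<0$.
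\end{prop}

\begin{proof}
For any subspace $A$ we have $\deg A^\perp=\deg A$. Hence
\[ 2\deg A\leq\deg(A\cap A^\perp)+\deg(A+A^\perp)=2\deg(A\cap A^\perp). \]
So $\deg A\leq0$. If equality holds, then $A$ is nondegenerate, and the decomposition $V=A\oplus A^\perp$ is compatible with the filtrations.

We may therefore split $V'$ and $V''$ into orthogonal sums of minimal nonzero subspaces of degree zero. As usual, a filtered endomorphism of such a summand is a scalar. There is no nonzero filtered map $\phi$ between two different summands, because $\phi-\phi^*$ would lie in the Lie algebra of the stabilizer. In particular, at most one summand is a line, so that $V'$ and $V''$ each have a summand of dimension greater than one. As $q$ is biadditive, it is enough to prove the following: for different summands $A$ and $A'$, of dimensions $d$ and $d'$, we have $q(A,A')\leq0$, and the inequality is strict if $d,d'>1$.

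\vskip 5pt

By self-duality, preserving the $n$-th filtration imposes
\[ \tfrac12\Bigl(dd'-\sum_cf^A_n(c)f^{A'}_n(c)\Bigr) \]
linear conditions on a map $A\to A'$. There must be at least $dd'$ conditions in all. This says that $q(A,A')\leq0$.

\vskip 5pt

Now let $d,d'>1$. A line in $A\cap\bigcap_nF_n^{\geq0}$ would have degree at least zero, so this intersection is zero. Hence
\begin{equation}\label{E:first}
\sum_n\bigl(d-f_n^A(0)\bigr)\geq2d.
\end{equation}
Let $X_A$ be the variety of tuples of self-dual filtrations of $A$ of the given types. Since $\SO(A)$ has a finite stabilizer on it,
\begin{equation}\label{E:second}
\dim X_A=\tfrac14\sum_n\Bigl(d^2-d-\sum_cf_n^A(c)^2+f_n^A(0)\Bigr)\geq\tfrac12(d^2-d).
\end{equation}
Together these give
\[ q(A,A)\leq2d-\sum_n\bigl(d-f_n^A(0)\bigr)\leq0, \]
and similarly for $A'$. On the other hand,
\[ \frac{2q(A,A')}{dd'}=\frac{q(A,A)}{d^2}+\frac{q(A',A')}{d'^2}-\sum_n\sum_c\Bigl(\frac{f_n^A(c)}{d}-\frac{f_n^{A'}(c)}{d'}\Bigr)^2. \]

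Suppose that $q(A,A')=0$. Then $q(A,A)=q(A',A')=0$, the functions $f^A$ and $f^{A'}$ are proportional, and (\ref{E:first}) and (\ref{E:second}) are equalities for both spaces.

Regard $A$ and $A'$ as representations of a star-shaped quiver, for which $q(A,A)$ is twice the Tits form. Their dimension vectors are proportional isotropic Schur roots. By [Sc, Theorem 3.8], the canonical decomposition of $k$ times an isotropic Schur root consists of $k$ copies of that root. Applying this to a common multiple, we see that the two dimension vectors are equal.

Thus $A$ and $A'$ define two points of $X_A$, both with open orbits. The components of $X_A$ correspond to a choice of a family of maximal isotropic subspaces for each $n$ with $f_n^A(0)=0$. There is at most one such $n$. For otherwise, equality in (\ref{E:first}) would leave only two nontrivial filtrations on $A$, and these are fixed by a common maximal torus of $\SO(A)$. So ${\rm O}(A)$ is transitive on the components of $X_A$, and has only one open orbit. Then $A\cong A'$ as filtered spaces, which is a contradiction.
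\end{proof}

\vskip 15pt

\section{Closing the polygon at integral points}

We now complete the proof of Theorem \ref{T:polygon}. Keep the notation of Proposition \ref{P:flat}, and put
\[ \sigma=\nu_1+\cdots+\nu_s=(w-1)p_0\in\Z\Phi. \]
If $\Psi=\Phi$, then $p_0\in\Lambda$ by Proposition \ref{P:minimal}(iii), and the polygon $(g_np_n)$ is integral. This always happens in type $A$, where there is no proper subsystem of full rank.

\vskip 5pt

So we may assume that $\Phi=\{\pm\varepsilon_i\pm\varepsilon_j\}$ has type $D_r$ and that $\Psi\neq\Phi$. Then $\Psi=D_{r_1}\times\cdots\times D_{r_k}$, for a partition of the coordinates into $k\geq2$ blocks, each of size at least $2$. The coordinates of $\sigma$ are integers with even sum. Suppose that their sum over some proper nonempty union of blocks is even. Then Lemma \ref{L:descent} applies to the subgroup of type $D\times D$ defined by this union and its complement, which contains $H$.

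Only one case is left: {\em there are two blocks, and $\sigma$ has odd sum on each of them}. The roots outside $\Psi$ also have odd sum on each block, so
\begin{equation}\label{E:parity}
\sigma\equiv\alpha\pmod{\Z\Psi}\qquad\text{for every }\alpha\in\Phi\smallsetminus\Psi.
\end{equation}

\vskip 5pt

\begin{lemma}\label{L:root}
There are a root $\alpha\notin\Psi$ and integers $a<b$ such that
\[ (\alpha,\nu_a)>0,\qquad(\alpha,\nu_n)=0\ \text{ for }a<n<b,\qquad(\alpha,\nu_b)>0. \]
\end{lemma}

\begin{proof}
Let $I$ be the number of walls of roots outside $\Psi$ which separate $C_{n-1}$ from $C_n$, summed over $1\leq n\leq s$. The corresponding number for all roots is $\ell(x)=\dim G$. The number for the roots in $\Psi$ is the length of the configuration $(x_n\cap H)$ for the group $H$. This configuration has finite stabilizer, so its length is at least $\dim H$, by Lemma \ref{L:smooth}. The two blocks give a decomposition $V=V'\oplus V''$, and we conclude that
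\[ I\leq\dim G-\dim H=\dim V'\dim V''. \]

Suppose that the lemma is false. Then for each $\alpha\notin\Psi$, the nonzero terms of the sequence $(\alpha,\nu_n)$ alternate in sign. By Lemma \ref{L:normal}, the wall of $\alpha$ then separates $C_{n-1}$ from $C_n$ exactly when $(\alpha,\nu_n)\neq0$. The roots outside $\Psi$ are the weights of $V'\otimes V''$. By Proposition \ref{P:flat}(i), the filtrations are compatible with $V'\oplus V''$, and their jumps on each summand are given by $\nu_n$. Hence
\begin{align*}
I&=\tfrac12\sum_n\Bigl(\dim V'\dim V''-\sum_cf_n^{V'}(c)f_n^{V''}(c)\Bigr)\\
&=\dim V'\dim V''-\tfrac12\,q(V',V'').
\end{align*}
Thus $q(V',V'')\geq0$, contrary to Proposition \ref{P:inequality}.
\end{proof}

\vskip 5pt

Extend the $m_n$ to all $n\in\Z$ by the rule $m_{n+s}=\dot wm_n\dot w^{-1}$. The product of any $s$ consecutive terms is then $\dot w^{-1}$, and Proposition \ref{P:flat}(iii) holds for all $n$. A shift of the indices changes $\sigma$ by an element of $(w-1)\Lambda\subset\Z\Psi$. So we may assume that $a=0$.

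\vskip 10pt

Define $e\in E$ by
\[ w^{-1}e=e+\alpha. \]
The element $w$ is a signed permutation which preserves the two blocks and has no nonzero fixed vector. So if $\varepsilon=\pm\varepsilon_i$ belongs to a cycle of length $l$, then $w^l\varepsilon=-\varepsilon$, and
\[ (w^{-1}-1)^{-1}\varepsilon=-\tfrac12\bigl(\varepsilon+w^{-1}\varepsilon+\cdots+w^{1-l}\varepsilon\bigr). \]
The two coordinates of $\alpha$ lie in different blocks, hence in different cycles. It follows that all the coordinates of $e$ are $0$ or $\pm\frac12$, and that
\begin{equation}\label{E:e}
(\alpha,e)=-1,\qquad|(\gamma,e)|\leq1\ \text{ for all }\gamma\in\Phi.
\end{equation}

\vskip 5pt

Put $\kappa=p_0+e$. By (\ref{E:parity}), the vector $(w-1)\kappa=\sigma-w\alpha$ lies in $\Z\Psi$. So $\kappa\in\Lambda_\Psi$, by Proposition \ref{P:minimal}(iii). Translation by $-\kappa$ is therefore induced by a $K$-point of the maximal torus of the adjoint group of $H$. We conjugate the $m_n$, the $g_n$ and $\dot w$ by this element, and replace each $p_n$ by $p_n-\kappa$, without changing the notation. We now have elements of $H(K)$ and points of $E$ with the following properties.

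\vskip 5pt

\begin{enumerate}[(i)]
\item $g_s=\dot w^{-1}$, and $\dot w$ acts on $E$ by an affine map with linear part $w$, which takes $p_n$ to $p_{n+s}$.
\vskip 5pt
\item $m_n$ fixes $\St(p_n)$ pointwise. This follows from Proposition \ref{P:flat}(iii) and fact (b) of \S 2.
\vskip 5pt
\item The points $q_n=p_n+e$ satisfy $q_0=0$ and $q_n=q_{n-1}+\nu_n$, so they lie in $\Lambda$. By (\ref{E:e}), no wall strictly separates $q_n$ from $p_n$. Hence $q_n\in\St(p_n)$.
\end{enumerate}

\vskip 10pt

The path with vertices $g_nq_n$ has the right sides and integral vertices, but it runs from $0$ to $\alpha$. We close it by letting it branch off along a wall of $\alpha$.

\vskip 5pt

We have $(\alpha,p_0)=1$. By Lemma \ref{L:root}, $(\alpha,p_n)=1$ for $0\leq n<b$, and $(\alpha,p_b)>1$. Choose $u\in U_\alpha(K)$ whose fixed half-apartment is $\{v:(\alpha,v)\geq1\}$, and put $u_j=\dot w^{-j}u\dot w^j$. Then $u_j$ fixes $p_n$ if $0\leq n+js<b$, and it fixes all of $\St(p_n)$ if $n+js=b$. For $0\leq n\leq s$, set
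\[ h_n=u_J\cdots u_1u_0, \]
where $J$ is the largest integer with $n+Js<b$; the product is empty if $n\geq b$. Several factors are needed because the interval from $0$ to $b$ may wind more than once around the polygon.

The element $h_n$ fixes $p_n$, so it preserves $\St(p_n)$. Moreover, either $h_{n-1}=h_n$, or $h_{n-1}=u_jh_n$ with $n+js=b$. Together with (ii), this gives
\begin{equation}\label{E:glue}
g_{n-1}h_{n-1}\,y=g_nh_n\,y\qquad\text{for }y\in\St(p_n),\ 1\leq n\leq s.
\end{equation}
Directly from the definitions, we also have
\begin{equation}\label{E:round}
h_0=\dot w^{-1}h_s\dot w\,u=g_sh_s\,\dot wu.
\end{equation}

\vskip 5pt

Now define
\[ z_n=g_nh_nq_n\in G(K)\cdot0\qquad(0\leq n\leq s-1). \]
For $1\leq n\leq s-1$, equation (\ref{E:glue}) shows that $z_n=g_{n-1}h_{n-1}q_n$. Therefore
\[ \delta(z_{n-1},z_n)=\delta(q_{n-1},q_n)=\lambda_n. \]

It remains to check the last side. The point $\dot wuq_0$ lies in $\St(p_s)$. By (\ref{E:round}) and (\ref{E:glue}), we have $z_0=g_{s-1}h_{s-1}\dot wuq_0$. Also
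\[ \dot w^{-1}q_{s-1}=p_{-1}+w^{-1}e=\alpha-\nu_0. \]
Hence
\[ \delta(z_{s-1},z_0)=\delta(q_{s-1},\dot wuq_0)=\delta(\alpha-\nu_0,\,u\cdot0). \]
Let $u'\in U_{-\alpha}(K)$ be as in fact (c) of \S 2. It fixes $0$, and the reflection in the wall $(\alpha,v)=1$ takes $0$ to $\alpha$. So $u\cdot0=u'\cdot\alpha$. The element $u'$ also fixes $\alpha-\nu_0$, because
\[ (\alpha,\alpha-\nu_0)=2-(\alpha,\nu_0)\leq1. \]
We conclude that
\[ \delta(z_{s-1},z_0)=\delta(\alpha-\nu_0,\alpha)=\lambda_s. \]
Thus $z_0,\dots,z_{s-1},z_0$ is an integral polygon with sides $\lambda$. This proves Theorem \ref{T:polygon}, and with it Theorem \ref{T:tensor}. \qed

\vskip 15pt

\noindent{\bf Remark:} Sections 4 and 5 apply to any simply laced root system, as long as every semistable configuration is stable. Type $D$ is used in the reduction to (\ref{E:parity}), in Proposition \ref{P:inequality}, and in the bound (\ref{E:e}). In type $E$, the quotient $\Z\Phi/\Z\Psi$ can be cyclic of order up to $6$, and the point $p_n+e$ need not lie in the star of $p_n$. So the argument as it stands does not prove the conjecture for $E_6$, $E_7$ or $E_8$.

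\vskip 15pt

\end{document}
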